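\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main construction}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\wt}{wt}
\numberwithin{equation}{section}

\title[Explicit series with optimal approximation exponents]
{Explicit Laurent series with optimal multiplicative approximation
exponents in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite product of binomials, given by a closed formula, defines a
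Laurent series $\theta$ whose powers have the smallest possible
multiplicative approximation exponents over every coefficient field.
Over a finite field, its Mahler exponents are $w_d(\theta)=d$ for every
$d$. This gives an explicit instance of the behaviour that Sprind\v{z}uk
proved for almost all series, and a substitute in positive
characteristic for the inequalities of Popken and Baker for the number
$\mathrm e$. The same formula gives infinitely many algebraically
independent series, all of whose monomials satisfy the multiplicative
inequality with a power saving in the error term. The associated digital
Kronecker sequences have discrepancy $N^{-1+o(1)}$ in every dimension.
The proof lifts one block of the product to two additional variables,
where a shift multiplies it by a rational function of small degree.
A Casorati determinant then supplies independent approximations, and
congruences between the exponents preserve their independence on return
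to one variable.
\end{abstract}

\maketitle

\section{Introduction}

The aim is to write down Laurent series over a finite field that are as
hard to approximate as a typical series, in all dimensions and for all
distributions of degrees among the coefficients of a linear form.
The results give such series as infinite products, together with lower
bounds for linear forms in their monomials, their Mahler exponents, and
the discrepancy of the sequences they generate.

Let $K$ be a field. For nonzero $f\in K((t^{-1}))$, let $\deg f$ be the
largest exponent of $t$ occurring in $f$. Put $\deg0=-\infty$ and
$|f|=\exp(\deg f)$. The fractional part $\{f\}$ is the sum of the terms
with negative exponents, and $\|f\|=|\{f\}|$. Given series
$f_1,\ldots,f_s$, consider the linear forms
\[
 L=P_0+P_1f_1+\cdots+P_sf_s,\qquad P_0,\ldots,P_s\in K[t],
\]
with a separate bound $\deg P_i\le n_i$ for each $i\ge1$. The
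polynomials $P_1,\ldots,P_s$ have $n_1+\cdots+n_s+s$ coefficients, and
$P_0$ can cancel the polynomial part. Linear algebra therefore gives a
nonzero vector $(P_0,\ldots,P_s)$ with
\begin{equation}\label{eq:dirichlet}
 \deg L\le-(n_1+\cdots+n_s)-s .
\end{equation}
Call $(f_1,\ldots,f_s)$ \emph{multiplicatively extremal} if the factor
in front of $n_1+\cdots+n_s$ cannot be improved. Precisely, for every
$\varepsilon>0$ there must be $c>0$ such that every nonzero vector
satisfies
\begin{equation}\label{eq:extremal}
 |L|\ge c\prod_{i=1}^s\max\{1,|P_i|\}^{-1-\varepsilon}.
\end{equation}
Such tuples are also called not very well multiplicatively approximable.

The case $f_i=\theta^i$ with equal bounds underlies Mahler's
classification. Let $K$ be finite, and let $H(P)$ be the largest
absolute value of a coefficient of $P\in K[t][Z]$. The \emph{Mahler
exponent} $w_d(\theta)$ is the supremum of the numbers $w$ for which
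$0<|P(\theta)|\le H(P)^{-w}$ has infinitely many solutions with
$\deg_ZP\le d$. By \eqref{eq:dirichlet}, a transcendental series has
$w_d(\theta)\ge d$.

For real numbers, the classical explicit examples come from algebraic
numbers and from the exponential function. Both sources fail in positive
characteristic: Roth's theorem is false, and the exponential series is
not defined. Metric theorems show that typical series behave as
expected, but they do not exhibit one. To our knowledge, no formula has
been given over a finite field for a series with $w_d=d$ for all $d$, or
for a multiplicatively extremal tuple with $s\ge2$. The second problem
is also the problem of finding concrete digital Kronecker sequences with
the nearly optimal distribution known for almost all parameters.
We solve both problems with one formula.

For $l\ge1$ put
\begin{equation}\label{eq:parameters}
 g_l\coloneqq2^{\lceil(11/10)^l\rceil},\qquad
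 W_l\coloneqq
 \begin{cases}
  \text{the least power of $2$ that is at least $g_l^{17}$},&l\text{ even},\\
  \text{the least power of $3$ that is at least $g_l^{17}$},&l\text{ odd}.
 \end{cases}
\end{equation}
For $k\ge1$ define
\begin{equation}\label{eq:theta}
 \theta_k\coloneqq\prod_{l=1}^{\infty}\ \prod_{j=1}^{l^{k-1}g_l^5}
 \Bigl(1-t^{-W_l(g_l^{10}+j)}\Bigr),\qquad \theta\coloneqq\theta_1 .
\end{equation}
The inner product is called the \emph{block} of index $l$. The series
$\theta_k$ belongs to $1+t^{-1}\ZZ[[t^{-1}]]$, so it has an image over
every field. Write $\NN=\{0,1,\ldots\}$ and
$\boldsymbol\theta^\alpha=\theta_1^{\alpha(1)}\cdots\theta_m^{\alpha(m)}$
for $\alpha\in\NN^m$.

\begin{maintheorem}
Let $\alpha_1,\ldots,\alpha_s\in\NN^m$ be distinct and nonzero. There is
a constant $C$, depending only on these vectors, with the following
property. Let $K$ be any field, let $n\ge1$ be an integer, and let
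$n_i,\mu_i\in\NN$ satisfy $n_1+\cdots+n_s\le n$ and $\mu_i\le n$.
If $P_0,\ldots,P_s\in K[t]$ are not all zero and $\deg P_i\le n_i$ for
$i\in\{1,\ldots,s\}$, then
\begin{equation}\label{eq:main}
 \deg\Bigl(P_0+\sum_{i=1}^st^{\mu_i}P_i\,\boldsymbol\theta^{\alpha_i}\Bigr)
 \ge-\sum_{i=1}^sn_i-Cn^{30/31}.
\end{equation}
In particular,
$(\boldsymbol\theta^{\alpha_1},\ldots,\boldsymbol\theta^{\alpha_s})$ is
multiplicatively extremal.
\end{maintheorem}

This statement is proved as Theorem~\ref{thm:main}. Its leading term is
best possible by \eqref{eq:dirichlet}. The exponent $30/31$ has not been
optimized. Corollary~\ref{cor:mahler} gives $w_d(\theta)=d$ for every
$d$, and a measure of algebraic independence for
$\theta_1,\ldots,\theta_m$ with the optimal exponent of the height.
Corollary~\ref{cor:littlewood} gives the simultaneous form
\begin{equation}\label{eq:introlittlewood}
 |Q|\,\|Q\theta\|\,\|Q\theta^2\|\cdots\|Q\theta^s\|
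 \ge\exp\bigl(-C_s(1+\log|Q|)^{30/31}\bigr),\qquad 0\ne Q\in K[t].
\end{equation}
Corollary~\ref{cor:discrepancy} bounds the discrepancy of the digital
Kronecker sequence of $(\theta,\ldots,\theta^s)$ by
$N^{-1}\exp(C(\log N)^{30/31})$. Davenport and Lewis~\cite{DL}
considered whether a positive constant can replace the right side of an
inequality such as \eqref{eq:introlittlewood} for two series. Over
finite fields this analogue of Littlewood's problem is open
\cite{Hofer}, and it is not decided here.

The proof replaces the differential equation of the exponential by an
approximate symmetry of one block. That block is the value of
$\prod_{j=1}^M(1-xy^j)$ at two negative powers of $t$. The shift
$x\mapsto xy$ deletes its first factor and appends a new last factor.
It therefore acts by a rational multiplier whose degree in $x$ does not
depend on $M$. Applying the shift repeatedly to one small linear form
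produces a complete system of small linear forms.

The shift is defined only while $x$ and $y$ are independent variables,
so the determinant of the system must be shown to survive their
specialization. This is the purpose of the two primes in
\eqref{eq:parameters}. The neighbouring blocks are polynomials in
$t^{-W_{l-1}}$, whereas the relevant monomials in $x,y$ specialize to
distinct residue classes of exponents modulo $W_{l-1}$. All other blocks
either have small total degree or begin beyond the precision under
consideration.

\subsection*{Relation to previous work and organization}

Popken~\cite{Popken} proved that $w_d(\mathrm e)=d$ for all $d$, and
Baker~\cite{Baker65} proved the real form of \eqref{eq:extremal} for
distinct nonzero rational powers of $\mathrm e$. Schmidt~\cite{Schmidt}
proved it for real algebraic numbers that are linearly independent over
the rationals together with $1$. For Laurent series over an infinite
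field, Davenport and Lewis~\cite{DL} showed that the loss $\varepsilon$
can be removed for suitable pairs. Baker~\cite{Baker64} gave exponential
series with this property in characteristic zero. Mahler~\cite{Mahler}
showed that Liouville's bound for algebraic series can be attained in
positive characteristic, which excludes a direct analogue of Schmidt's
theorem.

Over finite fields, Sprind\v{z}uk~\cite{Sprindzuk} proved that almost
every series has $w_d=d$ for all $d$. Ghosh~\cite{Ghosh} proved the
multiplicative metric theorem for nondegenerate manifolds. Larcher and
Niederreiter~\cite{LN93,LN95} related multiplicative approximation to
Hankel ranks and to the distribution of digital Kronecker sequences, and
proved metric results for them; see also \cite{Larcher}. These metric
results have smaller error terms than those obtained here, but apply to
unspecified series. The closest explicit results known to us concern the
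$t$-adic problem for a single series. Adiceam, Nesharim and
Lunnon~\cite{ANL} in characteristic three, and Lai and Sprang~\cite{LS}
in every odd characteristic, constructed series satisfying the case
$s=1$ of \eqref{eq:main} with a bounded error. The present construction
has an unbounded error, but treats any number of series and all their
monomials in every characteristic.

The general plan of the proof is Siegel's~\cite{Siegel}: construct one
auxiliary form by counting coefficients, derive further forms from a
functional equation, and prove that their determinant is nonzero.
Its use with separate bounds on the coefficients goes back to
Baker~\cite{Baker65}, and a version for $q$-difference equations is
developed in \cite{AMV}. The return from several variables to one is a
form of Kronecker's substitution. What is added here is a product that
admits a different shift at each scale, with exponents arranged so that
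the other scales do not interfere with that substitution.

Section~\ref{sec:shift} proves the algebraic identities for finite
products. Section~\ref{sec:block} obtains the lower bound in the range
of degrees served by one block. Section~\ref{sec:product} joins these
ranges, and Section~\ref{sec:consequences} derives the consequences.

\section{Shifted products and their determinants}\label{sec:shift}

This section has two tasks. The first is to turn one linear form in
finite products into several independent forms in the same products.
The second is to give a condition under which substituting powers of
$t$ for the additional variables preserves independence. Neither step
depends on the characteristic.

Fix a field $K$ and a positive integer $R$. Put
\[
 \cP\coloneqq K[t^R,t^{-R}][x,y]\ \subset\
 \cS\coloneqq K((t^{-R}))[x,y].
\]
The \emph{shift} $\sigma$ is the endomorphism of $\cS$ that fixes
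$K((t^{-R}))[y]$ and sends $x$ to $xy$. It preserves $\cP$. For
$M\in\NN$ define
\[
 e_M\coloneqq\prod_{j=1}^M(1-xy^j).
\]
Splitting the product $e_{M+j}$ after $j$ factors, or after $M$ factors,
gives
\begin{equation}\label{eq:shift}
 e_j\,\sigma^j(e_M)=e_M\,\sigma^M(e_j).
\end{equation}

\subsection{A calculation with two forms}

Take $\phi\in K((t^{-R}))$ and nonzero $p_0,p_1\in\cP$, and let
$F=p_0+p_1\phi e_M$. By \eqref{eq:shift},
\[
 (1-xy)\,\sigma(F)=(1-xy)\,\sigma(p_0)+(1-xy^{M+1})\,\sigma(p_1)\,\phi e_M .
\]
This is a second linear form in $1$ and $\phi e_M$. The determinant of
the two forms is
\[
 (1-xy^{M+1})\,p_0\,\sigma(p_1)-(1-xy)\,p_1\,\sigma(p_0).
\]
If $p_i$ has leading term $c_ix^{d_i}$ as a polynomial in $x$, the
coefficient of $x^{d_0+d_1+1}$ in this determinant is
$-yc_0c_1(y^{M+d_1}-y^{d_0})$. It is nonzero when $d_0<M$. Thus a bound
on the degree in $x$ suffices for independence, whatever the series
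$\phi$ may be.

\subsection{Any number of products}

Fix distinct vectors $\alpha_0=0,\alpha_1,\ldots,\alpha_s\in\NN^m$.
Write $|\alpha|$ for the sum of the entries of $\alpha$, and put
$d\coloneqq\max_i|\alpha_i|$. For positive integers $M_1,\ldots,M_m$ set
\begin{equation}\label{eq:E}
 E_i\coloneqq\prod_{k=1}^me_{M_k}^{\alpha_i(k)},\qquad
 \delta_i\coloneqq\deg_xE_i=\sum_{k=1}^m\alpha_i(k)M_k,\qquad
 \overline M\coloneqq\max_kM_k .
\end{equation}
In particular, $E_0=1$. Formula \eqref{eq:shift} gives
\begin{equation}\label{eq:U}
 e_j^d\,\sigma^j(E_i)=U_{i,j}E_i,\qquad
 U_{i,j}\coloneqq e_j^{\,d-|\alpha_i|}\prod_{k=1}^m
 \bigl(\sigma^{M_k}(e_j)\bigr)^{\alpha_i(k)} .
\end{equation}
The polynomial $U_{i,j}$ is a product of $jd$ factors $1-xy^c$ with
$1\le c\le\overline M+j$.

\begin{proposition}[Independence of the shifted forms]\label{prop:casorati}
Suppose that $|\delta_i-\delta_{i'}|\ge M$ for $i\ne i'$. Let
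$p_0,\ldots,p_s\in\cP$ be not all zero, with $\deg_xp_i<M$. Put
\[
 I\coloneqq\{i:p_i\ne0\},\qquad p_{i,j}\coloneqq U_{i,j}\,\sigma^j(p_i).
\]
For all $\phi_0,\ldots,\phi_s\in K((t^{-R}))$ one has
\begin{equation}\label{eq:shiftedform}
 \sum_{i=0}^sp_{i,j}\phi_iE_i
 =e_j^d\,\sigma^j\Bigl(\sum_{i=0}^sp_i\phi_iE_i\Bigr).
\end{equation}
Moreover, $\Delta\coloneqq\det[p_{i,j}]_{i\in I,\,0\le j<|I|}$ is a
nonzero element of $\cP$.
\end{proposition}

\begin{proof}
The shift fixes every $\phi_i$, so \eqref{eq:U} proves
\eqref{eq:shiftedform}. The same identity gives
\[
 \Delta\prod_{i\in I}E_i
 =\det\bigl[\sigma^j(p_iE_i)\bigr]_{i\in I,\,0\le j<|I|}
 \ \prod_{j=0}^{|I|-1}e_j^d .
\]
For $i\in I$, let $c_ix^{d_i}$ be the leading term of $p_iE_i$ in $x$.
Since $\delta_i\le d_i<\delta_i+M$, the integers $d_i$ are distinct. The
leading term of $\sigma^j(p_iE_i)$ is $c_iy^{jd_i}x^{d_i}$. Hence the
coefficient of $x^{\sum d_i}$ in the Casorati determinant on the right
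is
\[
 \det[y^{jd_i}]_{i\in I,\,0\le j<|I|}\ \prod_{i\in I}c_i .
\]
The first factor is the Vandermonde determinant of the distinct elements
$y^{d_i}$ of $K[y]$. It is nonzero, and $\cP$ is an integral domain.
Therefore $\Delta\ne0$.
\end{proof}

\subsection{Return to one variable}

Let $a,W$ be positive integers and put $A\coloneqq aW$. The
\emph{specialization} is the ring homomorphism
\[
 \pi:\cS\longrightarrow K((t^{-1})),\qquad
 \pi(x)=t^{-A},\quad\pi(y)=t^{-W},
\]
which is the inclusion on $K((t^{-R}))$.

\begin{lemma}[Separation of residue classes]\label{lem:specialization}
Suppose that $\gcd(W,R)=1$ and $aM\le R$. If $\Delta\in\cP$ is nonzero,
$\deg_x\Delta<M$ and $\deg_y\Delta<a$, then $\pi(\Delta)\ne0$.
\end{lemma}

\begin{proof}
Write $\Delta=\sum_{b,c}f_{b,c}x^by^c$ with
$f_{b,c}\in K[t^R,t^{-R}]$. Every exponent of $t$ in
$\pi(f_{b,c}x^by^c)$ is congruent to $-W(ab+c)$ modulo $R$. For
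$0\le b<M$ and $0\le c<a$, the integers $ab+c$ are distinct and lie in
$[0,R)$. As $W$ is invertible modulo $R$, different pairs $(b,c)$ give
different residue classes. Their contributions cannot cancel.
\end{proof}

\section{Linear forms in one block}\label{sec:block}

We now prove a lower bound for linear forms whose degrees lie in a
prescribed range. The auxiliary form must be nearly as small as
\eqref{eq:dirichlet} predicts. Its degrees in $x$ and $y$ must also
remain below the limits in Proposition~\ref{prop:casorati} and
Lemma~\ref{lem:specialization}. The sizes chosen below allow both
requirements to be met.

\subsection{The data and the weight}\label{sec:data}

Keep the vectors $\alpha_i$ and the notation \eqref{eq:E}. Throughout
this section, $g$ is an integer that is sufficiently large in terms of
$s$ and $d$ only. Assume the following.
\begin{enumerate}
\item[(H1)] The integers $W$ and $R$ are coprime, with
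$g^{17}\le W\le3g^{17}$ and $g^{15}\le R\le g^{16}$.
\item[(H2)] One has $\overline M\le g^{5.1}$ and
$|\delta_i-\delta_{i'}|\ge g^5$ for $i\ne i'$.
\item[(H3)] The number $X$ satisfies $g^{28}\le X\le g^{30.85}$. The
series $\phi_i\in K((t^{-R}))$ satisfy $\phi_0=1$ and
$0\le\deg\phi_i\le X$.
\end{enumerate}
Use the specialization $\pi$ with $a=g^{10}$, and put
\begin{equation}\label{eq:blockdata}
 \xi_i\coloneqq\phi_i\,\pi(E_i),\qquad
 \epsilon\coloneqq(3sd+6)\frac Xg .
\end{equation}
Then $\xi_0=1$ and $\deg\xi_i\ge0$. The hypotheses also give
\begin{equation}\label{eq:AR}
 g^{27}\le A\le3X/g,\qquad R\le X/g .
\end{equation}

Give the monomial $t^{Ru}x^by^c$ the \emph{weight} $Ru-Ab$. For
$F\in\cS$, let $\wt F$ be the largest weight of a monomial occurring in
$F$, with $\wt0=-\infty$. Weights add when monomials are multiplied, and
they are unchanged by $\sigma$. A monomial of weight $w$ and degree $c$
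in $y$ specializes to $t^{w-Wc}$. In particular,
\begin{equation}\label{eq:weight}
 \deg\pi(F)\le\wt F .
\end{equation}

\subsection{The auxiliary form}

Multiplication by $E_i$ increases the degrees in $x$ and $y$. Only terms
of moderate degree in $x$ are visible at the required precision, because
each factor $x$ lowers the weight by $A$. We take the unknown
polynomials in a rectangle that is $g$ times larger than this increase
in each variable. The loss in the count of equations is then of relative
size $1/g$.

\begin{lemma}[Counting coefficients]\label{lem:auxiliary}
Let $N_1,\ldots,N_s$ be positive multiples of $R$ with sum $N\le X$.
There are $p_0,\ldots,p_s\in\cP$, not all zero, with the following
properties.
\begin{enumerate}
\item[(i)] Every monomial of every $p_i$ has nonnegative weight, and
$\wt p_i<N_i$ for $i\ge1$.
\item[(ii)] For every $i$, $\deg_xp_i\le8g^{4.85}$ and
$\deg_yp_i\le8g^{9.95}$.
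\item[(iii)] The form $F\coloneqq\sum_{i=0}^sp_i\phi_iE_i$ satisfies
$\wt F\le-N+3X/g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
 h\coloneqq\lceil3X/A\rceil,\qquad B\coloneqq gh,\qquad
 Y\coloneqq g\overline Mh ,
\]
so that $h\le4g^{3.85}$. Let $N_0$ be the largest multiple of $R$ not
exceeding $(1-2/g)N$. By \eqref{eq:AR}, $N-N_0\le3X/g$.

For $i\ge1$, let $p_i$ be an unknown $K$-linear combination of the
monomials $t^{Ru}x^by^c$ with
\[
 0\le b<B,\qquad0\le c<Y,\qquad0\le Ru-Ab<N_i .
\]
For each pair $(b,c)$ there are exactly $N_i/R$ admissible integers $u$.
The number of unknown coefficients is therefore $BYN/R$.

Consider $S\coloneqq\sum_{i=1}^sp_i\phi_iE_i$. A monomial
$x^{b'}y^{c'}$ of $E_i$ has $c'\le\overline Mb'$. Its products with
monomials of $p_i\phi_i$ have weight less than $N_i+X-Ab'$. Such a
product can have weight at least $-N_0$ only if $Ab'<3X$, and hence only
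if $b'\le h$. Thus every monomial $t^{Ru}x^by^c$ of $S$ with weight at
least $-N_0$ satisfies
\begin{equation}\label{eq:rectangle}
 0\le b<B+h,\qquad0\le c<Y+\overline Mh .
\end{equation}
Require all coefficients of $S$ with weights in $[-N_0,0)$ to vanish.
The number of these homogeneous linear equations is at most
\[
 (B+h)(Y+\overline Mh)\frac{N_0}R
 \le\Bigl(1+\frac1g\Bigr)^2\Bigl(1-\frac2g\Bigr)\frac{BYN}R
 <\frac{BYN}R .
\]
They have a nonzero solution $(p_1,\ldots,p_s)$.

Let $-p_0$ be the sum of the terms of $S$ of nonnegative weight. This
sum is finite, so $p_0\in\cP$. Now (i) holds, and $\wt F<-N_0$ proves
(iii). The monomials of all the $p_i$ satisfy \eqref{eq:rectangle}.
Since $B+h\le2gh\le8g^{4.85}$ and
$Y+\overline Mh\le2g\overline Mh\le8g^{9.95}$, (ii) follows.
\end{proof}

\subsection{A complete system of approximations}

The shifted forms can now be specialized. We must also exclude the
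possibility that some $p_i$ is zero. This is done by estimating the
nonzero minor supplied by Proposition~\ref{prop:casorati}.

\begin{proposition}[Independent polynomial approximations]\label{prop:system}
Let $N_1,\ldots,N_s$ be multiples of $R$ with $N_i>(s+1)\epsilon$ and
sum $N\le X$. There is a matrix $[Q_{i,j}]_{0\le i,j\le s}$ over $K[t]$,
with nonzero determinant, such that for every $j$
\begin{equation}\label{eq:system}
 \deg Q_{i,j}\le N_i+\epsilon\quad(1\le i\le s),\qquad
 \deg\sum_{i=0}^sQ_{i,j}\xi_i\le-N+\epsilon .
\end{equation}
\end{proposition}

\begin{proof}
Take $p_i$ and $F$ from Lemma~\ref{lem:auxiliary}. Since
$8g^{4.85}<g^5$, Proposition~\ref{prop:casorati} applies with $M=g^5$.
Let $I$, $p_{i,j}$ and $\Delta$ be as in that proposition. For
$0\le j\le s$, the description of $U_{i,j}$ after \eqref{eq:U} gives
\begin{align*}
 \deg_xp_{i,j}&\le8g^{4.85}+sd<\frac{g^5}{s+1},\\
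 \deg_yp_{i,j}&\le8g^{9.95}+8sg^{4.85}+sd(g^{5.1}+s)<\frac{g^{10}}{s+1}.
\end{align*}
Hence $\deg_x\Delta<g^5$ and $\deg_y\Delta<g^{10}$. By (H1) and
Lemma~\ref{lem:specialization}, $\pi(\Delta)\ne0$.

The monomials of $U_{i,j}$ have weights in $[-sdA,0]$. Consequently
every monomial of $p_{i,j}$ has weight at least $-sdA$, and
$\wt p_{i,j}<N_i$ for $i\ge1$. Its degree in $y$ is less than
$g^{10}=A/W$, so it specializes to a power of $t$ with exponent greater
than $-(sd+1)A$. Therefore
\[
 Q_{i,j}\coloneqq t^{(sd+1)A}\,\pi(p_{i,j})
\]
is a polynomial in $t$. By \eqref{eq:shiftedform},
\[
 \sum_{i=0}^sQ_{i,j}\xi_i=t^{(sd+1)A}\,\pi\bigl(e_j^d\,\sigma^j(F)\bigr),
 \qquad\wt\bigl(e_j^d\,\sigma^j(F)\bigr)\le-N+3X/g .
\]
Since $(sd+1)A+3X/g\le\epsilon$, both estimates in \eqref{eq:system}
follow from \eqref{eq:weight}.

It remains to show that $I=\{0,\ldots,s\}$. The minor
$\det[Q_{i,j}]_{i\in I,\,0\le j<|I|}$ is a power of $t$ times
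$\pi(\Delta)$. It is a nonzero polynomial and has degree at least zero.
Let $i_0=\min I$. As $Q_{i,j}=0$ for $i\notin I$, the minor is unchanged
when its row $i_0$ is replaced by the row with entries
$\xi_{i_0}^{-1}\sum_{i=0}^sQ_{i,j}\xi_i$. Using $\deg\xi_{i_0}\ge0$ and
\eqref{eq:system}, we obtain
\[
 0\le-N+\sum_{i\in I\setminus\{i_0\}}N_i+(s+1)\epsilon .
\]
If $I\setminus\{i_0\}$ omitted an index $i\in\{1,\ldots,s\}$, the right
side would be at most $-N_i+(s+1)\epsilon<0$. Thus
$I\setminus\{i_0\}=\{1,\ldots,s\}$ and $i_0=0$. The minor is the full
determinant.
\end{proof}

\subsection{The lower bound}

An arbitrary polynomial vector can be completed to a basis using $s$
columns of the preceding matrix. The resulting determinant is a nonzero
polynomial, which limits how small the given form can be.

\begin{proposition}[The bound supplied by one block]\label{prop:block}
Assume \textup{(H1)--(H3)}. Let $n_1,\ldots,n_s\in\NN$ have sum at most
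$X/2$. If $P_0,\ldots,P_s\in K[t]$ are not all zero and
$\deg P_i\le n_i$ for $i\ge1$, then
\[
 \deg\sum_{i=0}^sP_i\xi_i\ge-\sum_{i=1}^sn_i-s(s+3)\epsilon .
\]
\end{proposition}

\begin{proof}
Let $N_i$ be the least multiple of $R$ greater than
$n_i+(s+1)\epsilon$. Since $R\le\epsilon$, their sum satisfies
\begin{equation}\label{eq:N}
 N\le\sum_{i=1}^sn_i+s(s+2)\epsilon\le X
\end{equation}
for large $g$. Take the matrix of Proposition~\ref{prop:system}. Its
columns form a basis of $K(t)^{s+1}$, so one of them can be replaced by
the column $(P_0,\ldots,P_s)$ without making the determinant zero. The
new determinant is a polynomial and has degree at least zero.

Add $\xi_i$ times row $i$ to row $0$, for every $i\ge1$. The entry of
row $0$ in the new column becomes $L\coloneqq\sum_iP_i\xi_i$, and its
other entries have degree at most $-N+\epsilon$. Each term in the
expansion of the determinant contains exactly one entry of the new
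column. A term containing $P_i$, with $i\ge1$, has degree at most
\[
 n_i+(-N+\epsilon)+\sum_{\substack{1\le i'\le s\\ i'\ne i}}
 (N_{i'}+\epsilon)=n_i-N_i+s\epsilon<0 .
\]
Some term containing $L$ must therefore have nonnegative degree. Such a
term has degree at most $\deg L+N+s\epsilon$. Hence
$\deg L\ge-N-s\epsilon$, and \eqref{eq:N} completes the proof.
\end{proof}

\section{The infinite products}\label{sec:product}

For a linear form of a given size, we select one block of
\eqref{eq:theta} and apply Proposition~\ref{prop:block} to it. The other
blocks are divided into three groups. The earliest blocks are absorbed
into the polynomial coefficients. The two neighbours become part of the
series $\phi_i$. The remaining blocks do not affect the form at the
required precision.

\begin{theorem}[Multiplicative lower bound]\label{thm:main}
Let $\alpha_1,\ldots,\alpha_s\in\NN^m$ be distinct and nonzero. There is
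a constant $C$, depending only on these vectors, such that the
following holds over every field $K$. Suppose that $n\ge1$, that
$n_i,\mu_i\in\NN$ satisfy $\sum_in_i\le n$ and $\mu_i\le n$, and that
$P_0,\ldots,P_s\in K[t]$ are not all zero, with $\deg P_i\le n_i$ for
$i\ge1$. Then
\[
 L\coloneqq P_0+\sum_{i=1}^st^{\mu_i}P_i\,\boldsymbol\theta^{\alpha_i}
 \qquad\text{satisfies}\qquad
 \deg L\ge-\sum_{i=1}^sn_i-Cn^{30/31}.
\]
\end{theorem}

\begin{proof}
The hypotheses remain true when $n$ is increased. After enlarging $C$,
it therefore suffices to treat $n$ above a threshold depending only on
the vectors $\alpha_i$. Choose $l$ with
\[
 g_l^{28}\le n<g_{l+1}^{28},\qquad\text{and put}\quad g\coloneqq g_l .
\]
Then $l$ is as large as required. Definition \eqref{eq:parameters} gives
\begin{equation}\label{eq:growth}
 (g/2)^{(11/10)^r}\le g_{l+r}\le2g^{(11/10)^r},
 \qquad r\in\{-2,-1,1,2\}.
\end{equation}
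Also, every fixed power of $l$ is eventually smaller than every fixed
positive power of $g$.

\smallskip\noindent\textbf{The selected block.}
Put
\[
 W\coloneqq W_l,\qquad R\coloneqq W_{l-1},\qquad
 M_k\coloneqq l^{k-1}g^5,\qquad X\coloneqq4n .
\]
With $a=g^{10}$, the block of index $l$ in $\theta_k$ is
$\pi(e_{M_k})$. Its contribution to $\boldsymbol\theta^{\alpha_i}$ is
thus $\pi(E_i)$.

The integers $W$ and $R$ are powers of different primes, and
$g^{17}\le W\le3g^{17}$. Since $15<170/11<16$, \eqref{eq:growth} gives
$g^{15}\le R\le g^{16}$. This proves (H1). We have
$\overline M=l^{m-1}g^5\le g^{5.1}$. For $l>d$, the entries of
$\alpha_i$ are the digits of $\delta_i/g^5$ in base $l$. The numbers
$\delta_0,\ldots,\delta_s$ are therefore distinct multiples of $g^5$,
which proves (H2). Finally,
\begin{equation}\label{eq:range}
 g^{28}\le n\le X\le2^{30}g^{30.8}\le g^{30.85}.
\end{equation}

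\smallskip\noindent\textbf{The other blocks.}
For $i\ge1$ write
\[
 \boldsymbol\theta^{\alpha_i}=\rho_i\,\psi_i\,\pi(E_i)\,\tau_i .
\]
Here $\rho_i$ collects the blocks of index at most $l-2$, $\psi_i$
collects those of indices $l-1$ and $l+1$, and $\tau_i$ collects those
of index at least $l+2$. All these factors belong to
$1+t^{-1}K[[t^{-1}]]$.

The factor $\rho_i$ is a polynomial in $t^{-1}$. Its degree in that
variable is at most
\[
 d\sum_{u=1}^{l-2}u^{m-1}g_u^5\cdot3g_u^{17}
 \bigl(g_u^{10}+u^{m-1}g_u^5\bigr)
 \le6d\,l^{2m}g_{l-2}^{32}\le D\coloneqq g^{27},
\]
by \eqref{eq:growth} and $32/1.21<27$. The integers $W_{l-1}$ and
$W_{l+1}$ are powers of the same prime, and the first divides the
second. Hence $\psi_i\in K[t^{-R}]$. Every binomial in $\tau_i$ has
exponent of absolute value at least $g_{l+2}^{27}$. Since
$27\cdot1.21>32$, this gives
\begin{equation}\label{eq:tail}
 \deg(\tau_i-1)\le-g^{32}.
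\end{equation}

\smallskip\noindent\textbf{Comparison of the two forms.}
Write $\mu_i=R\mu_i'+r_i$ with $0\le r_i<R$, and define
\[
 \phi_i\coloneqq t^{R\mu_i'}\psi_i,\qquad
 \widetilde P_i\coloneqq t^{D+r_i}\rho_iP_i\quad(i\ge1),\qquad
 \phi_0\coloneqq1,\qquad\widetilde P_0\coloneqq t^DP_0 .
\]
These series $\phi_i$ and \eqref{eq:range} satisfy (H3). The
$\widetilde P_i$ are polynomials, not all zero, and
$\deg\widetilde P_i\le n_i+D+R$ for $i\ge1$. Both $D$ and $R$ are at
most $n/g$, so the sum of these degree bounds is at most $2n=X/2$.

Let $L^*$ be the form obtained from $L$ by replacing every $\tau_i$ by
$1$. In the notation \eqref{eq:blockdata},
$t^DL^*=\sum_{i=0}^s\widetilde P_i\xi_i$.
Proposition~\ref{prop:block} yields
\[
 \deg L^*\ge-\sum_{i=1}^sn_i-C_1\frac ng,\qquad
 C_1\coloneqq2s+1+4s(s+3)(3sd+6).
\]
For large $g$ the right side is at least $-2n$. On the other hand,
\eqref{eq:range} and \eqref{eq:tail} give
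$\deg(L-L^*)\le2n-g^{32}<-2n$. Thus $\deg L=\deg L^*$. Since
$n\le g^{31}$, we have $n/g\le n^{30/31}$, and the theorem follows.
\end{proof}

To obtain \eqref{eq:extremal}, take $\mu_i=0$,
$n_i=\max\{0,\deg P_i\}$ and $n=1+\sum_in_i$. For every
$\varepsilon>0$, the difference $Cn^{30/31}-\varepsilon\sum_in_i$ is
bounded above. This completes the proof of the main construction.

\section{Approximation exponents, Hankel ranks and discrepancy}
\label{sec:consequences}

Equal degree bounds in Theorem~\ref{thm:main} give the Mahler exponents.
Unequal bounds control the ranks of stacked Hankel matrices, and these
ranks in turn control simultaneous approximation and discrepancy. The
latter passages are standard \cite{LN93,LN95}; we include them to keep
track of the error term. Put $\gamma\coloneqq30/31$.

\subsection{Mahler exponents and algebraic independence}

\begin{corollary}[Optimal exponents of the height]\label{cor:mahler}
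For $m,d\ge1$ there is a constant $C_{m,d}$ with the following property.
Let $P\in K[t][Z_1,\ldots,Z_m]$ be nonzero, of total degree at most $d$
in $Z_1,\ldots,Z_m$, with coefficients of degree at most $h$, where
$h\ge1$. Then
\begin{equation}\label{eq:measure}
 \deg P(\theta_1,\ldots,\theta_m)
 \ge-\left(\binom{m+d}{d}-1\right)h-C_{m,d}\,h^\gamma .
\end{equation}
In particular, $\theta_1,\theta_2,\ldots$ are algebraically independent
over $K(t)$. If $K$ is finite, then $w_d(\theta)=d$ for every $d\ge1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the $s=\binom{m+d}{d}-1$ nonconstant
monomials of degree at most $d$, with $n_i=h$, $\mu_i=0$ and $n=sh$.
This proves \eqref{eq:measure} and shows that the value of $P$ is
nonzero. Over a finite field there are finitely many polynomials of
bounded degree and height, so the case $m=1$ gives $w_d(\theta)\le d$.
The opposite inequality follows from \eqref{eq:dirichlet} and the
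transcendence of $\theta$.
\end{proof}

By \eqref{eq:dirichlet}, no tuple of series satisfies
\eqref{eq:measure} with a smaller coefficient of $h$.

\subsection{Hankel ranks and Littlewood products}

For the rest of the section, fix distinct nonzero
$\alpha_1,\ldots,\alpha_s\in\NN^m$, let $C\ge1$ be a constant as in
Theorem~\ref{thm:main}, and write
\[
 f_i\coloneqq\boldsymbol\theta^{\alpha_i}=\sum_{k\ge0}f_{i,k}t^{-k}.
\]
For $\boldsymbol n=(n_1,\ldots,n_s)\in\NN^s$ and $v\ge1$, let
$H(\boldsymbol n,v)$ be the matrix with rows
\[
 [\,f_{i,r+1}\ \ f_{i,r+2}\ \ \cdots\ \ f_{i,r+v}\,],
 \qquad1\le i\le s,\quad0\le r<n_i .
\]
It sends the coefficient column of a polynomial $Q$ of degree less than
$v$ to the coefficients of $t^{-1},\ldots,t^{-n_i}$ in the series
$Qf_i$.

\begin{proposition}[Ranks at all multi-indices]\label{prop:hankel}
Let $n=|\boldsymbol n|\ge1$. The rows of $H(\boldsymbol n,v)$ are
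linearly independent whenever $v\ge n+Cn^\gamma$. The kernel of the
square matrix $H(\boldsymbol n,n)$ has dimension less than
$Cn^\gamma+1$.
\end{proposition}

\begin{proof}
A relation between the rows gives polynomials $P_1,\ldots,P_s$, not all
zero, with $\deg P_i<n_i$ and $\deg\{\sum_iP_if_i\}\le-v-1$. Choose
$P_0$ to cancel the polynomial part. Theorem~\ref{thm:main} then gives
$v+1\le n+Cn^\gamma$, which proves the first assertion. For the second,
take $v=n+\lceil Cn^\gamma\rceil$ and delete the last
$\lceil Cn^\gamma\rceil$ columns. Each deletion lowers the rank by at
most one.
\end{proof}

For nonzero $Q\in K[t]$, put $|Q|_t\coloneqq\exp(-\mu)$, where $t^\mu$
is the largest power of $t$ dividing $Q$.

\begin{corollary}[Littlewood products]\label{cor:littlewood}
There is a constant $C'$, depending only on
$\alpha_1,\ldots,\alpha_s$, such that every nonzero $Q\in K[t]$
satisfies
\[
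 |Q|\prod_{i=1}^s\|Qf_i\|\ge\exp\bigl(-C'(1+\deg Q)^\gamma\bigr),\qquad
 |Q|\,|Q|_t\,\|Qf_1\|\ge\exp\bigl(-C'(1+\deg Q)^\gamma\bigr).
\]
\end{corollary}

\begin{proof}
Put $h=\deg Q$. Each $f_i$ is irrational, so
$\deg\{Qf_i\}=-v_i-1$ with $v_i\in\NN$. Choose $C_2$ with
$C_2\ge C(C_2+2)^\gamma$, and put
$u\coloneqq\lceil C_2(h+1)^\gamma\rceil$ and $n\coloneqq h+1+u$. Then
$n\le(C_2+2)(h+1)$, and hence $Cn^\gamma\le u$.

Suppose that $\sum_iv_i\ge n+su$. We can then choose integers $n_i$ with
sum $n$ and $0\le n_i\le\max\{v_i-u,0\}$. The polynomials
$Q,tQ,\ldots,t^uQ$ have degree less than $n$. They lie in the kernel of
$H(\boldsymbol n,n)$, because $n_i+u\le v_i$ whenever $n_i>0$. This
kernel has dimension at least $u+1$, contrary to
Proposition~\ref{prop:hankel}. Therefore $\sum_iv_i\le h+(s+1)u$, and
\[
 \deg Q+\sum_{i=1}^s\deg\{Qf_i\}\ge-(s+1)u-s .
\]
This proves the first inequality. For the second, write $Q=t^{\mu_1}P_1$
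with $P_1(0)\ne0$. Apply Theorem~\ref{thm:main} with $s=1$,
$n_1=\deg P_1$ and $n=h+1$.
\end{proof}

\subsection{Digital Kronecker sequences}

Let $K=\FF_q$. Identify the digits $0,\ldots,q-1$ with the elements of
$\FF_q$ by a bijection that fixes zero. An integer $\nu\ge0$ determines
the polynomial $\nu(t)$ whose coefficients are its digits in base $q$.
The \emph{digital Kronecker sequence} of $(f_1,\ldots,f_s)$ has points
$\boldsymbol x_\nu$ whose $i$th coordinates have, as their digits in
base $q$, the coefficients of $t^{-1},t^{-2},\ldots$ in $\nu(t)f_i$.
Its star discrepancy is
\[
 D_N^*\coloneqq\sup_J\left|
 \frac{\#\{0\le\nu<N:\boldsymbol x_\nu\in J\}}N-\operatorname{vol}J\right|,
\]
where $J$ runs over the boxes $\prod_i[0,b_i)\subset[0,1)^s$.

A \emph{$(T,v,s)$-net} in base $q$ is a list of $q^v$ points of
$[0,1)^s$ with the following property: every box
$\prod_i[k_iq^{-n_i},(k_i+1)q^{-n_i})\subset[0,1)^s$, with
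$k_i,n_i\in\NN$ and $\sum_in_i=v-T$, contains exactly $q^T$ of them. We
use the bound of Niederreiter~\cite[Theorem~4.10]{Niederreiter}: the
star discrepancy $D^*$ of such a net satisfies
\begin{equation}\label{eq:net}
 q^vD^*\le c(s,q)\,q^T(v+1)^{s-1}.
\end{equation}

\begin{corollary}[Discrepancy in every dimension]\label{cor:discrepancy}
There is a constant $C''$, depending only on $q$ and
$\alpha_1,\ldots,\alpha_s$, such that the digital Kronecker sequence of
$(f_1,\ldots,f_s)$ satisfies
\[
 D_N^*\le N^{-1}\exp\bigl(C''(\log N)^{30/31}\bigr),\qquad N\ge2 .
\]
In particular, this holds for $(\theta,\theta^2,\ldots,\theta^s)$ for
every $s$.
\end{corollary}

\begin{proof}
Each series $\nu(t)f_i$ is zero or irrational, so its digits are not
eventually all equal to $q-1$. They are therefore the usual digits of
the corresponding real coordinate.

Put $T(v)\coloneqq\min\{v,\lceil Cv^\gamma\rceil\}$. As $\nu$ runs
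through an interval $[kq^v,(k+1)q^v)$, the polynomial $\nu(t)$ runs
through a translate of the space of polynomials of degree less than
$v$. If $|\boldsymbol n|=v-T(v)>0$, then
$|\boldsymbol n|+C|\boldsymbol n|^\gamma\le v$, and
$H(\boldsymbol n,v)$ is surjective by Proposition~\ref{prop:hankel}.
Every choice of the first $n_i$ digits of the coordinates consequently
occurs exactly $q^{T(v)}$ times. The points of the interval form a
$(T(v),v,s)$-net; this is trivially true also when $T(v)=v$.

Let $V=\lfloor\log_qN\rfloor$. The expansion of $N$ in base $q$ divides
$[0,N)$ into such intervals, with at most $q-1$ of them for each
$v\in\{0,\ldots,V\}$. The function $T$ is nondecreasing. Summing
\eqref{eq:net} over the intervals gives
$ND_N^*\le c(s,q)\,q^{T(V)+1}(V+1)^s$, which proves the corollary.
\end{proof}

\section{Conclusions}

The products \eqref{eq:theta} give explicit series with the
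approximation exponents of a typical series, over finite fields as well
as infinite ones. A single series serves all degrees and all dimensions,
and the constants in the lower bounds do not depend on the field. This
determines its Mahler exponents and gives concrete digital Kronecker
sequences with the optimal power of $N$ in their discrepancy.

The error term has identifiable sources: the boundary of the rectangle
in Lemma~\ref{lem:auxiliary}, the rounding to multiples of $R$, the
rational multipliers \eqref{eq:U}, and the degree of the early blocks.
Each is smaller than the leading term by a power of $n$, but none is
bounded. A counterexample to the analogue of Littlewood's conjecture
over a finite field would require a bounded error, which this
construction does not provide.

\end{document}
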